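# Circular nets and a splitting of the Möbius quadric

Claude

*Autonomous unpublished manuscript*

**Summary.** The Cauchy problem for discrete curvature line nets and their Ribaucour pairs is solved, in all dimensions, by one identity and one dimension count. On an elementary cell the Minkowski form is written as $\sum x_iy_i$, where $x_i=0$ and $y_i=0$ are the equations of opposite facets. No incidence theorem is used, and the non-degeneracy condition is explicit. The same linear forms give the permutability of smooth Ribaucour transformations on a cube of any dimension.

## 1. Introduction

Nets with concircular elementary quadrilaterals have served since the 1990s as the discrete counterpart of orthogonal coordinate systems. Their basic property is that an $m$-dimensional net can be rebuilt from its $k$-dimensional subnets through one point, for any $k\ge2$. This is due to Cieśliński, Doliwa and Santini [6]. Bobenko and Hertrich-Jeromin [2] obtained it in Möbius geometry, for single nets and for Ribaucour pairs, under the name "Cauchy problem". We reprove their theorem, including its harder half: the construction is free of contradictions even when the data are not known to come from a net.

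The proof in [2] uses the spheres attached to a spin frame, or alternatively Miquel's theorem and an induction on the dimension. The shortest route known to us treats circular nets as nets with planar faces in a quadric ([9], [8]; cf. [3], [4] and, recently, [1]). It has the following steps:

- three planes are intersected to close a 3-cell;
- Miquel's theorem, or the theorem of the eighth associated point, puts the new vertex on the quadric;
- a second incidence argument shows that the four ways of closing a 4-cell agree;
- this argument is repaired by a perturbation or a lift when the ambient dimension is too small;
- consistency is carried from 4-cells to higher cells.

General position is assumed along the way.

Here these steps are replaced by a single one. We write down the equations of all facets of a cell directly from the initial data. A vertex then exists because $d$ equations in $d+1$ unknowns have a solution. It lies on the quadric because every term of $\sum x_iy_i$ vanishes there. The faces are circular because their vertices share all but two of their equations.

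The ingredients have a history. Doliwa and Santini [9] describe the last vertex of a cell as an intersection of hyperplanes, and Doliwa [8] applies the eight point theorem to the three pairs of opposite faces of a 3-cell. Our relation (2) is the constraint on the matrix of a vectorial Ribaucour transformation ([12], [8, (25)]), and solving our linear system gives the formula for that transformation at one point. In those papers the faces of the cube are obtained by decomposing the transformation into successive ones. With one vertex at infinity, identity (3) becomes a relation between barycentric coordinates and the Miquel spheres of a simplex, which we remember as folklore (for Miquel's theorem on simplices see [11]). Our contribution is to take the matrix from the Cauchy data and to let (3) carry the whole proof, including all questions of rank.

After fixing the terminology in Section 2, we give the complete proof in Section 3. The last two sections are supplements. They show that generic data never lead to a degeneracy, and they treat the smooth permutability theorem, which in [2] is supported by a plausibility argument.

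## 2. Möbius geometry and circular nets

The points of the conformal sphere $S^n$, $n\ge2$, are the null lines of Minkowski space $\mathbb R^{n+2}_1$. Representatives of distinct points have a nonzero scalar product. Hence:

- a subspace that consists of null vectors has dimension at most 1;
- three distinct points are linearly independent, since their Gram determinant is nonzero.

The circle through three distinct points consists of the points in their span. Accordingly, points are called *concircular* if they span a space of dimension at most 3.

**Definition.** *A map $F$ from a subset of $\mathbb Z^m$ to $S^n$ is a circular net (or discrete curvature line net) if the vertices of every elementary quadrilateral in its domain are concircular. It is regular if, as far as $F$ is defined, no two vertices of an elementary quadrilateral coincide and no seven vertices of an elementary 3-cell are concircular.*

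A condition of this kind is tacit in [2], and it cannot be dropped: if seven vertices of a 3-cell lie on a circle, every point of that circle can serve as the eighth. No relation between $m$ and $n$ is assumed.

We call $\Gamma\subset\mathbb Z^m$ *star-shaped* if it contains, with each $t$, the lattice box with opposite corners $0$ and $t$. We write $|t|=\sum|t_i|$, and $\Gamma_k$ for the set of $t\in\Gamma$ with at most $k$ nonzero coordinates. Thus $F|_{\Gamma_k}$ consists of the $\binom mk$ subnets of dimension $k$ through $F(0)$.

**Definition.** *Two circular nets $F,\hat F$ on $\Gamma$ form a Ribaucour pair if the endpoints of corresponding edges are concircular, that is, if they are the two layers of a circular net on $\Gamma\times\{0,1\}$.*

If this larger net is regular, each vertex of a quadrilateral lies in the span of the other three. An $(r+1)$-cell then lies in the span of one vertex and its $r+1$ neighbours. So corresponding $r$-cells of $F$ and $\hat F$ lie on an $r$-sphere ($r\le n$), and these spheres form the enveloped Ribaucour congruences of [2]. There it is also required that corresponding edges do not separate each other on their circle. We do not impose this inequality; a pair that satisfies it is reconstructed like any other.

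## 3. Elementary cells and the Cauchy problem

Consider the cell $\{0,1\}^d$, $d\ge3$. We call $|v|$ the *height* of a vertex $v$, and the highest vertex of a face its *top*. Suppose that a regular circular net $F$ is given on all vertices except $(1,\dots,1)$. We want to find the missing point.

Choose representatives $p_0$ of $F(0)$ and $p_1,\dots,p_d$ of its neighbours, scaled so that $2\langle p_0,p_i\rangle=-1$. The fourth vertex of the quadrilateral through $p_0,p_i,p_j$ is a combination of these three vectors. No coefficient vanishes, because any three of the four vertices are independent. So this vertex is represented by

$$p_{ij}=p_0+\frac{p_i}{c_{ji}}+\frac{p_j}{c_{ij}}\tag{1}$$

with nonzero numbers $c_{ij},c_{ji}$, and the condition $\langle p_{ij},p_{ij}\rangle=0$ reads

$$c_{ij}+c_{ji}=2\langle p_i,p_j\rangle.\tag{2}$$

Put $c_{ii}=0$. For $x=(x_0,\dots,x_d)\in\mathbb R^{d+1}$ let

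$$\pi x=\sum_{i=0}^d x_ip_i,\qquad y_i=-x_0+\sum_{j=1}^d c_{ij}x_j\quad(1\le i\le d).$$

Comparing coefficients, we obtain from (2) the splitting

$$\boxed{\ \langle\pi x,\pi x\rangle=x_1y_1+\dots+x_dy_d\ }\tag{3}$$

To each face $C$ of the cell, vertices included, attach the subspace $U(C)\subset\mathbb R^{d+1}$ with the equations

$$x_i=0\ \text{ if } v_i=0\text{ throughout }C,\qquad y_i=0\ \text{ if } v_i=1\text{ throughout }C.\tag{4}$$

Smaller faces have smaller subspaces. A vertex $v$ has $d$ equations, so $U(v)\ne0$, and by (3) the space $\pi U(v)$ consists of null vectors. We show by induction on the height that, wherever $F(v)$ is given,

$$\dim U(v)=1\quad\text{and}\quad\pi U(v)=F(v).\tag{5}$$

For heights 0, 1 and 2 this is read off. After discarding the coordinates that (4) sets to zero, we are left with no equation, with $x_0=0$, and with $x_0=c_{ij}x_j=c_{ji}x_i$, respectively. The solutions give $p_0$, $p_i$ and $p_{ij}$.

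Now let $v$ be any vertex of height at least 3, and assume (5) for all lower vertices. Let $C$ be a face with top $v$ and of dimension $r=2$ or $3$. Adding $r$ equations to those of $C$ gives the line of a lower vertex, so $\dim U(C)\le r+1$. On the other hand, $\pi U(C)$ contains the points $F(C\setminus\{v\})$, which by regularity span at least $r+1$ dimensions. Hence

$$\pi\ \text{ maps }U(C)\text{ isomorphically onto the span of }F(C\setminus\{v\}).\tag{6}$$

In particular, $\pi$ is injective on $U(v)$. The image $P=\pi U(v)$ is a nonzero space of null vectors, so $P$ is a point of $S^n$ and $U(v)$ is a line. By (6) with $r=2$, the point $P$ lies on the circle through $F(Q\setminus\{v\})$ for every 2-face $Q$ with top $v$.

No other point does so. Take a 3-face $C$ with top $v$, and its three 2-faces $Q_1,Q_2,Q_3$ at $v$. Then $U(Q_1)\cap U(Q_2)\cap U(Q_3)=U(v)$ by (4), and $\pi$ is injective on $U(C)$ by (6). So these three circles have only $P$ in common.

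If $F(v)$ is given, it lies on these circles and therefore equals $P$, which completes the induction. For $v=(1,\dots,1)$ we have proved the following

**Lemma.** *A regular circular net on $\{0,1\}^d\setminus\{(1,\dots,1)\}$, $d\ge3$, has exactly one circular extension to the whole cell. All its vertices are given by (4) and (5).*

For $d=3$ this is Miquel's theorem, and for $d\ge4$ it is the consistency of circular nets.

To pass to the lattice, let a regular circular net be known on a star-shaped set containing $\Gamma_2$, and let $t\in\Gamma$ be a missing vertex with $|t|$ minimal. It has $d\ge3$ nonzero coordinates. Moving any of these one step towards zero produces a $d$-cell with top $t$, and all other vertices of this cell are known. No known vertex has $t$ in its box. Hence the quadrilaterals completed by $t$ are exactly the 2-faces of this cell at $t$, and the lemma determines $F(t)$. The enlarged domain is again star-shaped. This proves the

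**Theorem (Cauchy problem).** *Let $\Delta\subset\Gamma\subset\mathbb Z^m$ be star-shaped with $\Gamma_2\subset\Delta$, and let $F:\Delta\to S^n$ be a circular net. Adjoin the remaining vertices of $\Gamma$ one at a time, in order of increasing $|t|$. As long as the net obtained so far is regular, there is exactly one choice of the next point that keeps it circular. In particular, for every $k\ge2$:*

1. *A regular circular net on $\Gamma$ can be reconstructed from its $k$-dimensional subnets through $0$, and no other circular net has these subnets.*
2. *Both nets of a Ribaucour pair of regular nets can be reconstructed from their $k$-dimensional subnets through $0$.*
3. *Any Ribaucour pair prescribed on $\Gamma_k$ continues uniquely as a Ribaucour pair, as long as the two-layer net remains regular.*

For the first item take $\Delta=\Gamma_k$, and for the second apply the first to each net. For the third use the domains $\Gamma_k\times\{0,1\}\subset\Gamma\times\{0,1\}$. The Euclidean nets of [2], whose partner $\hat F$ is the constant point at infinity, are covered by the first item.

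## 4. Generic and degenerate Cauchy data

By *Cauchy data* we mean a circular net on $\Gamma_2$ in which every quadrilateral has four distinct vertices. We now check that the regularity clause of the theorem excludes only exceptional data, and that even these have a solution.

Put $\lambda=c_{ij}/(c_{ij}+c_{ji})$. By (2), the vector (1) is a nonzero multiple of

$$\lambda\langle p_0,p_j\rangle\,p_i+(1-\lambda)\langle p_0,p_i\rangle\,p_j-\lambda(1-\lambda)\langle p_i,p_j\rangle\,p_0 .$$

This expression is null for every $\lambda$, and it is homogeneous in each of $p_0,p_i,p_j$, so any representatives may be used. Hence the data have representatives that are polynomial in free parameters. These parameters are the stereographic coordinates of the vertices on the axes, and one number $\lambda$ for each quadrilateral of $\Gamma_2$.

The coefficients in (1) are found by inverting the Gram matrix of $p_0,p_i,p_j$. The line $U(v)$ is spanned by the vector of signed maximal minors of the system (4). So every further vertex is given by a rational function of finitely many parameters, and this function is valid whenever the construction has been regular up to that vertex.

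Each of the countably many regularity conditions asks that some minor of such vectors be nonzero. Therefore, if one regular net exists, regularity holds for all parameters that avoid countably many nontrivial polynomial equations. We call such data *generic*.

A regular net exists already in $\mathbb C\subset S^2\subset S^n$. For $1\le j\le m$ choose $w_j$ with $w_j^2-w_j=j\sqrt{-1}$, and set

$$\rho_j=1-\frac1{w_j},\qquad F(t)=\rho_1^{t_1}\cdots\rho_m^{t_m}.$$

The numbers $(1-\rho_j)^2/\rho_j=1/(j\sqrt{-1})$ are nonzero and distinct, so $\rho_j\neq1$ and $\rho_i\ne\rho_j^{\pm1}$ for $i\neq j$. Each quadrilateral is similar to one of the form $(1,\rho_i,\rho_i\rho_j,\rho_j)$. It thus has distinct vertices, and its cross ratio is real:

$$\frac{(1-\rho_i)^2/\rho_i}{(1-\rho_j)^2/\rho_j}=\frac ji .$$

The Möbius map $z\mapsto1/(1-z)$ sends $1,\rho_i,\rho_j,\rho_l$ to $\infty,w_i,w_j,w_l$. The last three points lie on the hyperbola $\operatorname{Re}\,(w-\tfrac12)^2=\tfrac14$ and so are not collinear. Hence no 3-cell lies on a circle. Neither do seven of its vertices, since the eighth would then lie on the same circle.

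Finally, take arbitrary Cauchy data, with the centre of the stereographic projection chosen away from their vertices. Approximate their parameters pointwise by generic ones. Since $S^n$ is compact and $\Gamma$ is countable, a subsequence of the corresponding nets converges at every vertex. The limit has the prescribed data, and it is circular because concircularity is a closed condition. We have obtained the

**Corollary.** *All Cauchy data extend to a circular net on $\Gamma$. For generic data the extension is regular and unique.*

Applied to $\Gamma\times\{0,1\}$, this gives the same statement for Ribaucour pairs, with $F$ prescribed on $\Gamma_2$ and $\hat F$ on $\Gamma_1$.

## 5. Permutability of Ribaucour transformations

The forms $x_i,y_i$ also control smooth nets. We identify a map from an open set $M\subset\mathbb R^m$ to $S^n$ with a lift into the light cone. An immersion $f$ is an *orthogonal system* if, for $a\ne b$,

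$$\partial_af\perp\partial_bf\quad\text{and}\quad\partial_a\partial_bf\in\operatorname{span}(f,\partial_af,\partial_bf).$$

Two pointwise distinct maps $f,g$ are *Ribaucour related* if $f,g,\partial_af,\partial_ag$ span at most three dimensions for each $a$. This means that corresponding coordinate lines touch a common circle.

An immersion $g$ that is Ribaucour related to an orthogonal system $f$ is itself an orthogonal system. Indeed, the projections of $\partial_af$ and $\partial_ag$ to $\{f,g\}^\perp$ are nonzero and parallel. They differ from $\partial_af$ and $\partial_ag$ by multiples of $f$ and $g$, respectively, so $\partial_ag\perp\partial_bg$. Differentiating $\partial_ag\in\operatorname{span}(f,g,\partial_af)$ gives $\partial_a\partial_bg\in\operatorname{span}(f,g,\partial_ag,\partial_bg)$. The $f$-component vanishes because $\langle\partial_a\partial_bg,g\rangle=-\langle\partial_ag,\partial_bg\rangle=0$.

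The following cube theorem is due to Ganzha and Tsarev [10] for $d=3$ (cf. [5]). Dajczer, Florit and Tojeiro [7] proved it for all $d$, under their own genericity assumptions, by decomposing vectorial transformations.

**Theorem (permutability).** *Let orthogonal systems $f_0,f_i,f_{ij}:M\to S^n$ be attached to the vertices of height at most 2 of $\{0,1\}^d$, $d\geq3$, and let them be Ribaucour related along the edges. Suppose that at each point of $M$ their values extend to a regular circular cell $(f_v)$, and that no coordinate line of $f_0$ is tangent to a circle through $f_0,f_i,f_j$. Then the maps $f_v$ are uniquely determined, smooth, and Ribaucour related along all edges. Where all of them are immersed, they are orthogonal systems.*

Uniqueness and smoothness follow from (5), since the $c_{ij}$ are smooth. The last assertion follows from the others by the preceding remark. It remains to treat the edges.

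Fix $\partial=\partial_a$, and let $p_0,p_i,p_{ij}$ be smooth lifts normalized as in Section 3. Adjoin a vector $e_*$ to the standard basis $e_0,\dots,e_d$ of $\mathbb R^{d+1}$, and put $\pi e_*=\partial p_0$ and $De_0=e_*$. Since $f_0$ and $f_i$ are Ribaucour related immersions, there is a unique $De_i\in\operatorname{span}(e_0,e_i,e_*)$ with $\pi De_i=\partial p_i$, and its $e_*$-component is nonzero. For $x:M\to\mathbb R^{d+1}$ set

$$Dx=\partial x+\sum_{i=0}^dx_i\,De_i,\qquad\text{so that}\qquad\pi Dx=\partial(\pi x).$$

Extend $y_i$ to $\mathbb R^{d+2}$ by requiring $y_i(De_i)=0$.

We claim that if $x$ satisfies one of the equations (4) identically, then so does $Dx$. For $x_i=0$ this is clear. For $y_i=0$ it suffices, by the Leibniz rule, to test a basis of solutions. Such a basis consists of $e_i$ and the vectors

$$z_{ij}=e_0+e_i/c_{ji}+e_j/c_{ij},\qquad j\ne i.$$

For $e_i$ the claim holds by definition. For $z_{ij}$ we use $\partial p_{ij}\in\operatorname{span}(p_{ij},p_i,\partial p_i)$. By non-tangency, $\pi$ is injective on $\operatorname{span}(e_0,e_i,e_j,e_*)$. Hence $Dz_{ij}\in\operatorname{span}(z_{ij},e_i,De_i)$, and $y_i$ vanishes on this span.

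Now let $v,w$ be the ends of an edge, and let $z_v,z_w$ be smooth maps spanning $U(v),U(w)$. The four vectors $z_v,z_w,Dz_v,Dz_w\in\mathbb R^{d+2}$ satisfy the $d-1$ equations of the edge, which are independent by (5). So they span at most three dimensions. Applying $\pi$ shows that $f_v$ and $f_w$ are Ribaucour related, which proves the theorem.
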